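# A short proof of the limit theorem for the weakly self-avoiding walk in a Pareto potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** König, Pétrélis, Soares dos Santos and van Zuijlen described the free energy and the local times of a weakly self-avoiding walk in a Pareto potential through a variational problem over a Poisson process. We give a short, self-contained proof of their full theorem. We build the lattice potential from the limiting Poisson process, with a uniform deterministic error, so that only one variational problem has to be studied. The proof also extends existence and uniqueness of the maximizer, and convergence of the local times, from $\alpha>2d$ to all $\alpha>d$.

## 1. The theorem

### The model

Fix $d\ge1$, $\alpha>d$ and $\theta>0$, and let $|\cdot|$ be the $\ell^1$ norm. For large $t$ put

$$q=\frac d{\alpha-d},\qquad r=\Big(\frac t{\log t}\Big)^{1+q},\qquad b=r^{d/\alpha},\qquad \gamma=r\log t=tb .$$

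Both $t$ and $r$ are $o(\gamma)$.

Let $(\xi(z))_{z\in\mathbb Z^d}$ be i.i.d. with $\mathbf P(\xi(z)>s)=s^{-\alpha}$ for $s\ge1$. Under $\mathbb P$, let $X$ be the continuous-time walk on $\mathbb Z^d$ that starts at $0$ and jumps to each neighbour at rate $1$. Let $\ell_t(z)$ be the time it spends at $z$ up to time $t$. With $\beta_t=\theta t^{q-1}(\log t)^{-q}=\theta\gamma/t^2$, define

$$H_t=\sum_z\xi(z)\ell_t(z)-\beta_t\sum_z\ell_t(z)^2,\qquad Z_t=\mathbb E[e^{H_t}],\qquad d\mathbb P_t=Z_t^{-1}e^{H_t}\,d\mathbb P .$$

Let $\mathcal W$ be the space of measures on $(0,\infty)\times\mathbb R^d$ of mass at most $1$, with the vague topology. The rescaled local times are

$$W_t=\sum_z\frac{\ell_t(z)}t\,\delta_{(\xi(z)/b,\;z/r)}\in\mathcal W .$$

### The variational problem

Let $\Pi$ be a Poisson process on $(0,\infty)\times\mathbb R^d$ with intensity $\nu=\alpha f^{-1-\alpha}df\,dy$, viewed as a set. A point $p=(f_p,y_p)$ has *height* $f_p$ and *location* $y_p$.

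For finite $A\subset\Pi$, let $D(A)$ be the least $\ell^1$ length of a path in $\mathbb R^d$ that starts at $0$ and visits all locations of $A$. For infinite $A$, let $D(A)$ be the supremum over finite subsets.

A *weight* is a function $w:\Pi\to[0,1]$ with $|w|=\sum_pw_p\le1$. Write $\operatorname{supp}w=\{p:w_p>0\}$, $\|w\|^2=\sum_pw_p^2$, and

$$\Phi(w)=\sum_pf_pw_p-\theta\|w\|^2,\qquad D(w)=D(\operatorname{supp}w).$$

We identify $w$ with the measure $\sum_pw_p\delta_p$. Thus the weights are exactly the $\mu\in\mathcal W$ with $\mu\ll\Pi$. Set

$$\Psi(w)=\Phi(w)-qD(w)$$

when both terms are finite, and $\Psi=-\infty$ on the rest of $\mathcal W$. Finally, let $\Xi=\Xi(\Pi)=\sup_{\mathcal W}\Psi$. Since $\Psi(0)=0$, we have $\Xi\ge0$.

**Theorem.** *Let $\alpha>d$ and $\theta>0$.*

1. *Almost surely $\Xi<\infty$ and $\Psi$ has a unique maximizer $\mu^*\in\mathcal W$. It is a random variable, and $\mu^*\ll\Pi$.*
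2. *If $\alpha>2d$, then almost surely $\mu^*$ is a probability measure with finite support, and $\Xi>0$.*
3. *For every $k\ge1$, $\mathbf P(\#\operatorname{supp}\mu^*=k)>0$.*
4. *As $t\to\infty$, $\gamma^{-1}\log Z_t\to\Xi$ in distribution.*
5. *As $t\to\infty$, $\mathbf E\big[\mathbb E_t[g(W_t)]\big]\to\mathbf E[g(\mu^*)]$ for every $g\in C_b(\mathcal W)$.*

### Previous work and what is new

König, Pétrélis, Soares dos Santos and van Zuijlen [5, Theorem 1.2] proved part 4 and the finiteness of $\Xi$ for $\alpha>d$, and the remaining statements for $\alpha>2d$. I know of no other proof. For $\theta=0$, the limit of the free energy is due to van der Hofstad, Mörters and Sidorova [3], and localisation to König, Lacoin, Mörters and Sidorova [4].

The proof in [5] occupies six sections and two appendices. It uses point process convergence on a specially constructed state space, Skorokhod representation, and $\Gamma$-convergence of a family of functionals. It also needs a separate argument confining the walk to a box, a travelling-salesman estimate for Poisson points, and the explicit solution of a constrained quadratic problem.

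None of these is needed here. They are replaced by four observations.

- An explicit coupling gives $H_t=\gamma\Phi(u)+O(t)$ for every trajectory, where $u$ is a weight on $\Pi$ itself.
- One compactness lemma gives the existence of a maximizer. Combined with one exponential moment of the number of jumps, it also gives all the upper bounds.
- $\Xi$ is convex in the height of each point. This gives uniqueness and measurability without any knowledge of the support.
- One perturbation of the maximizer gives both parts 2 and 3.

As a by-product, parts 1, 3 and 5 hold for all $\alpha>d$. Some restriction in part 2 is expected: [5, Remark 1.9] announces that $\mathbf P(\Xi=0)>0$ when $\alpha<2d$.

Several ingredients have precedents. Bounding entropy by the number of jumps, and the strategy of travelling fast and then waiting, appear in [3, 5]. Discarding low points, and improving a weight by a detour to a nearby point, are ideas from [5]. Deducing localisation from a unique energy–entropy maximizer follows [1, 5]. Representing Fréchet variables as Poisson maxima is classical (see [2]), as is deducing uniqueness from differentiability of a convex value function.

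Beyond elementary facts about Poisson processes, we use only the Mecke equation [6, Theorem 4.1]: for measurable $\chi\ge0$,

$$\mathbf E\sum_{p\in\Pi}\chi(p,\Pi\setminus\{p\})=\int\mathbf E[\chi(p,\Pi)]\,\nu(dp).$$

## 2. Existence and uniqueness

Call a configuration *tame* if, for every $\varepsilon>0$, only finitely many of its points satisfy $f>\varepsilon(1+|y|)$. This region has intensity $\varepsilon^{-\alpha}\int(1+|y|)^{-\alpha}dy<\infty$, so $\Pi$ is almost surely tame. Also, almost surely its heights are distinct and its locations are distinct and dense. We work on this event throughout.

Tameness has two consequences. Over a bounded set of locations, only finitely many points are higher than any given $\varepsilon>0$. Moreover, there is a finite $K\ge0$ with

$$f_p\le K+\tfrac q2|y_p|\qquad\text{for all }p\in\Pi. \tag{1}$$

In particular, $D(w)<\infty$ implies that the heights are bounded on $\operatorname{supp}w$. Approximating $w$ from below and using dominated convergence, we get

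$$\Xi=\sup\{\Psi(w): w\text{ has finite support and rational values}\}. \tag{2}$$

These facts and the next lemma hold for every tame configuration.

**Lemma 1 (compactness).** *Let $q_n\to q$ and $0\le\delta_n\to0$. Suppose the weights $w^n$ and the numbers $L_n\in[0,\infty)$ satisfy*

$$D(A)\le L_n+\delta_n\#A\qquad\text{for all finite }A\subset\operatorname{supp}w^n. \tag{3}$$

*Then a subsequence of $(w^n)$ converges pointwise to a weight $w$ with*

$$\Psi(w)\ge m:=\limsup_n\,[\Phi(w^n)-q_nL_n].$$

*Proof.* Pass to a subsequence along which the upper limit is a limit, $L_n\to L\in[0,\infty]$, and $w^n\to w$ pointwise on the countable set $\Pi$. By Fatou's lemma, $|w|\le1$ and $\|w\|^2\le\liminf\|w^n\|^2$.

Applying (3) to singletons gives $|y_p|\le L_n+\delta_n$ on $\operatorname{supp}w^n$. By (1), $\Phi(w^n)\le K+\frac q2(L_n+\delta_n)$. So if $L=\infty$, then $m=-\infty$ and we are done.

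Suppose $L<\infty$. Every finite subset of $\operatorname{supp}w$ eventually lies in $\operatorname{supp}w^n$, so (3) gives $D(w)\le L$. All the supports lie over one bounded set. Only finitely many points over this set are higher than $\varepsilon$, and the others contribute at most $\varepsilon$ to $\sum f_pw^n_p$. Hence

$$\limsup_n\sum_p f_pw_p^n\le\sum_p f_pw_p<\infty .$$

Altogether, $m\le\Phi(w)-qD(w)$. ∎

**Proof of part 1.** Apply Lemma 1 to a maximizing sequence, with $L_n=D(w^n)$, $q_n=q$ and $\delta_n=0$. This shows that $\Xi$ is attained by a weight. It is therefore finite.

For uniqueness, fix a tame configuration $P$ and any $y$ outside its countable set of locations. Add the point $p=(f,y)$ and consider

$$G_{P,y}(f)=\Xi(P\cup\{(f,y)\}),\qquad f>0 .$$

For each weight $w$ with $D(w)<\infty$, the value $\Psi(w)$ is affine in $f$ with slope $w_p$. Hence $G_{P,y}$ is a finite convex function. If $w$ is a maximizer at height $f$, then

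$$G_{P,y}(f')\ge G_{P,y}(f)+(f'-f)w_p\qquad\text{for all }f'>0 .$$

So wherever $G_{P,y}$ is differentiable, every maximizer has $w_p=G'_{P,y}(f)$.

By (2), $G_{P,y}(f)$ is jointly measurable in $(f,y,P)$, and so are its one-sided derivatives in $f$. Let $\chi((f,y),P)$ be the indicator that these derivatives differ. For fixed $P$ and $y$ this happens for at most countably many $f$. By Fubini's theorem, the right side of the Mecke equation vanishes.

Thus, almost surely, every maximizer satisfies

$$w_p=G'_{\Pi\setminus\{p\},\,y_p}(f_p)\qquad\text{for all }p\in\Pi .$$

This formula proves both uniqueness and measurability. ∎

## 3. The support of the maximizer

Let $w$ be the maximizer and $S=\operatorname{supp}w$. Changing $w$ within $S$ cannot increase $D$, so it cannot increase $\Phi$ either.

Moving a little mass between two points of $S$ shows that $\partial\Phi/\partial w_p=f_p-2\theta w_p$ has a common value $\lambda$ on $S$. Removing mass shows that $\lambda\ge0$. If $|w|<1$ we may also add mass, and then $\lambda=0$. Put $\lambda=0$ if $S$ is empty. In all cases,

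$$f_p=\lambda+2\theta w_p\quad(p\in S),\qquad \lambda|w|=\lambda,\qquad \Phi(w)=\lambda+\theta\|w\|^2, \tag{4}$$

where the last identity follows from the first two.

**Lemma 2 (insertion).** *Let $a\in(0,1]$, and let $x$ be the origin or the location of a point of $S$. If $p\in\Pi$ satisfies $f_p\ge\lambda+4\theta a$ and $|y_p-x|<\theta a^2/q$, then $p\in S$.*

*Proof.* Suppose $p\notin S$, and let $w'=(1-a)w+a\mathbf 1_{\{p\}}$. By (4),

$$\Phi(w')-\Phi(w)=a(f_p-\lambda)-\theta a^2(1+\|w\|^2)\ge2\theta a^2 .$$

A detour from $x$ to $y_p$ and back gives $D(w')\le D(w)+2|y_p-x|<D(w)+2\theta a^2/q$. Hence $\Psi(w')>\Psi(w)$, a contradiction. ∎

**Proof of part 2.** For $n\ge1$ put $s=\theta/(2dqn^2)$, and consider the $n$ cubes $((j-1)s,js)^d$, $1\le j\le n$. The probability that one of them carries no point of height at least $4\theta/n$ is at most

$$n\exp\big(-s^d(n/4\theta)^\alpha\big)=n\exp(-c\,n^{\alpha-2d}),$$

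where $c>0$ does not depend on $n$. This tends to $0$ because $\alpha>2d$. So almost surely there is an $n$ for which the cubes carry such points $p_1,\dots,p_n$. Consecutive terms of $0,y_{p_1},\dots,y_{p_n}$ are at distance less than $2ds=\theta/(qn^2)$.

Suppose $\lambda=0$. Lemma 2 with $a=1/n$ shows successively that $p_1,\dots,p_n\in S$. By (4), each has weight $f_{p_j}/(2\theta)\ge2/n$. This contradicts $|w|\le1$.

Hence $\lambda>0$. By (4), $|w|=1$ and $S$ lies in the finite set $\{p\in\Pi:f_p>\lambda,\ |y_p|\le D(w)\}$. Since the unique maximizer is not $0$, we have $\Xi>\Psi(0)=0$. ∎

**Proof of part 3.** Consider the regions

$$B=\Big[4\theta,\,4\theta+\frac\theta k\Big]\times\Big\{|y|<\frac\theta{16qk^2}\Big\},\qquad C=\{(f,y):f>\theta+q|y|\}.$$

We have $B\subset C$ and $0<\nu(B)\le\nu(C)<\infty$. So with positive probability $\Pi$ has exactly $k$ points in $B$ and none in $C\setminus B$. We show that $S=\Pi\cap B$ on this event.

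A unit mass at a point of $\Pi\cap B$ has $\Psi>2\theta$. By (4), therefore, $2\theta<\Xi\le\lambda+\theta-qD(w)$. This gives $\lambda>\theta+qD(w)$, and in particular $|w|=1$. Every $p\in S$ has $f_p>\lambda>\theta+q|y_p|$, so $S\subset\Pi\cap C=\Pi\cap B$.

Some point of $S$ therefore has weight at least $1/k$, and (4) gives $\lambda\le4\theta-\theta/k$. Lemma 2 with $a=1/(4k)$ and $x=0$ now shows that all $k$ points of $\Pi\cap B$ lie in $S$. ∎

## 4. Building the potential from the Poisson process

For $z\in\mathbb Z^d$, let $\pi(z)=\pi_t(z)$ be the highest point of $\Pi$ located in the cube $r^{-1}(z+[-\frac12,\frac12)^d)$. The cubes are disjoint and have volume $r^{-d}=b^{-\alpha}$. So the heights $f_{\pi(z)}$ are independent, with

$$\mathbf P(f_{\pi(z)}\le f)=e^{-(bf)^{-\alpha}}.$$

Thus the variables $E_z=(bf_{\pi(z)})^{-\alpha}$ are i.i.d. standard exponentials, and

$$\xi_t(z):=(1-e^{-E_z})^{-1/\alpha},\qquad z\in\mathbb Z^d,$$

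has exactly the law of the field $\xi$. Parts 4 and 5 involve only the law of the potential at each fixed $t$. **From now on we use the potential $\xi_t$ at time $t$.**

For $x>0$ we have $1/x\le(1-e^{-x})^{-1}\le1+1/x$. Since $\alpha>1$, the map $x\mapsto x^{1/\alpha}$ is subadditive. So for every $z$,

$$0\le\frac{\xi_t(z)}b-f_{\pi(z)}\le\frac1b,\qquad\Big|\frac zr-y_{\pi(z)}\Big|\le\frac d{2r}. \tag{5}$$

To a trajectory on $[0,t]$ associate its number of jumps $N$ and the weight

$$u=\sum_z\frac{\ell_t(z)}t\,\mathbf 1_{\{\pi(z)\}}.$$

The map $\pi$ is injective, $tb=\gamma$ and $\beta_tt^2=\theta\gamma$. So (5) gives, for every trajectory,

$$\gamma\Phi(u)\le H_t\le\gamma\Phi(u)+t. \tag{6}$$

Given $A\subset\operatorname{supp}u$, visit its points in the order in which the walk first hits the corresponding sites. By (5),

$$D(A)\le\frac Nr+\frac dr\,\#A. \tag{7}$$

## 5. The asymptotics

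In the next two lemmas, $\Pi$ is fixed in the almost sure event of Section 2.

**Lemma 3 (upper bound).** *For every nonempty closed $F\subset\mathcal W$ there is a $\mu\in F$ with*

$$m:=\limsup_{t\to\infty}\frac1\gamma\log\mathbb E\big[e^{H_t};\,W_t\in F\big]\le\Psi(\mu).$$

*Proof.* We may assume $m>-\infty$. Put $q_t=\log(r/t)/\log t$, which tends to $q$, and let

$$J_t=\Phi(u)-q_tN/r .$$

By (6), $e^{H_t}\le e^{t+\gamma J_t}(r/t)^N$. Since $N$ is Poisson with mean $2dt$, we have $\mathbb E[(r/t)^N]=e^{2d(r-t)}$. Hence

$$\frac1\gamma\log\mathbb E\big[e^{H_t};\,W_t\in F\big]\le\sup J_t+\frac{t+2dr}\gamma,$$

where the supremum is over trajectories with $W_t\in F$. The last term tends to $0$. So there are times $t_n\to\infty$ and trajectories on $[0,t_n]$ such that $W_{t_n}\in F$ and $\limsup_nJ_{t_n}\ge m$.

By (7), Lemma 1 applies to their weights $u^n$, with $L_n=N/r$ and $\delta_n=d/r$. Along a subsequence, $u^n\to w$ pointwise, where $\Psi(w)\ge m$.

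It remains to check that $w\in F$. Any $h\in C_c((0,\infty)\times\mathbb R^d)$ is uniformly continuous and vanishes at all but finitely many points of $\Pi$. So by (5),

$$\int h\,dW_{t_n}=\sum_pu_p^nh(p)+o(1)\longrightarrow\sum_pw_ph(p).$$

Thus $W_{t_n}\to w$ in $\mathcal W$, and $w\in F$ because $F$ is closed. ∎

**Lemma 4 (lower bound).** $\displaystyle\liminf_{t\to\infty}\gamma^{-1}\log Z_t\ge\Xi$.

*Proof.* By (2), it suffices to prove the bound $\Psi(w)$ for a weight $w$ with finite support. List the support as $p_1,\dots,p_k$, with $k\ge0$, in an order that attains $D(w)$. Only finitely many points near $y_{p_i}$ are higher than $p_i$, and their locations differ from $y_{p_i}$. So for large $t$ we have $p_i=\pi(z_i)$ for distinct sites $z_1,\dots,z_k$.

*The route.* Join $0,z_1,\dots,z_k$ by shortest lattice paths, and then take $\lceil\sqrt r\,\rceil$ further steps in a fixed direction. Call the resulting path $x_0,\dots,x_M$. It visits each site at most $k+1$ times. Moreover $M\to\infty$, and $M/r\to D(w)$ by (5).

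*The schedule.* Choose $j_i<M$ with $x_{j_i}=z_i$. Spread the unused mass $1-|w|$ evenly along the route by setting

$$s_j=\frac{1-|w|}M+\sum_{i=1}^kw_{p_i}\mathbf 1_{\{j=j_i\}},\qquad0\le j<M.$$

These numbers sum to $1$. Put $\varepsilon=1/\log t$. Let $\mathcal A$ be the event that the walk makes exactly the jumps $x_0\to\dots\to x_M$ during $[0,t]$, and that its successive holding times $\tau_j$ satisfy

$$(1-\varepsilon)s_j<\frac{\tau_j}t<(1-\varepsilon)s_j+\frac\varepsilon M,\qquad0\le j<M .$$

*The probability.* These inequalities force $\sum_{j<M}\tau_j<t$. Following this route with holding times in $d\tau_0\cdots d\tau_{M-1}$, and then not jumping until time $t$, has probability $e^{-2dt}d\tau_0\cdots d\tau_{M-1}$. Therefore

$$\mathbb P(\mathcal A)=e^{-2dt}(\varepsilon t/M)^M .$$

Since $M=O(r)$, we have $\log(M/(\varepsilon t))\le(q+o(1))\log t$. Hence $\gamma^{-1}\log\mathbb P(\mathcal A)\ge-qD(w)-o(1)$.

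*The energy.* Let $v=\frac{1-|w|}M\sum_{j<M}\mathbf 1_{\{\pi(x_j)\}}$ be the evenly spread part. Then $\|v\|^2\le\max_pv_p\le(k+1)/M$. On $\mathcal A$ we have $u\ge(1-\varepsilon)(w+v)$, and the difference has total mass $\varepsilon$. So on $\mathcal A$, by (6) and the triangle inequality,

$$\frac{H_t}\gamma\ge\Phi(u)\ge(1-\varepsilon)\sum_pf_pw_p-\theta\Big(\|w\|+\sqrt{\tfrac{k+1}M}+\varepsilon\Big)^2=\Phi(w)-o(1).$$

Inserting both estimates into $Z_t\ge\mathbb E[e^{H_t};\mathcal A]$ proves the lemma. ∎

**Proof of parts 4 and 5.** Lemma 3 with $F=\mathcal W$ and Lemma 4 show that, with the potentials $\xi_t$,

$$\gamma^{-1}\log Z_t\to\Xi\qquad\text{almost surely}.$$

Since each $\xi_t$ has the law of $\xi$, part 4 follows.

Now let $O\ne\mathcal W$ be any open neighbourhood of $\mu^*$. Lemma 3 with $F=\mathcal W\setminus O$ gives a $\mu\ne\mu^*$ such that

$$\limsup_{t\to\infty}\frac1\gamma\log\mathbb P_t(W_t\notin O)\le\Psi(\mu)-\Xi<0,$$

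where the strict inequality is the uniqueness in part 1. Hence, almost surely, $\mathbb E_t[g(W_t)]\to g(\mu^*)$ for every $g\in C_b(\mathcal W)$. Bounded convergence gives part 5. ∎

## References

1. A. Auffinger and O. Louidor, *Directed polymers in a random environment with heavy tails*, Comm. Pure Appl. Math. 64 (2011); arXiv:1001.1028.
2. L. de Haan, *A spectral representation for max-stable processes*, Ann. Probab. 12 (1984).
3. R. van der Hofstad, P. Mörters and N. Sidorova, *Weak and almost sure limits for the parabolic Anderson model with heavy tailed potentials*, Ann. Appl. Probab. 18 (2008); arXiv:math/0606527.
4. W. König, H. Lacoin, P. Mörters and N. Sidorova, *A two cities theorem for the parabolic Anderson model*, Ann. Probab. 37 (2009).
5. W. König, N. Pétrélis, R. Soares dos Santos and W. van Zuijlen, *Weakly self-avoiding walk in a Pareto-distributed random potential*, arXiv:2306.03788, version of 20 June 2025.
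6. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
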